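# A short existence proof for a generalized Newtonian fluid interacting with a Koiter shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lengeler proved that an incompressible fluid with $p$-structure, $p>6/5$, coupled to a linearly elastic Koiter shell has a weak solution as long as the shell stays in a tubular neighbourhood of its rest position. We give a self-contained proof for the same range of $p$, the same geometry and the same data. It uses no Lipschitz truncation, no fixed-point iteration on the domain, no mollification of the boundary and no continuation argument.

## 1. The theorem and what is new

### Setting

Let $\Omega\subset\mathbb R^3$ be a bounded $C^4$ domain with outer normal $\nu$. Let $\kappa$ be maximal such that $(q,s)\mapsto q+s\nu(q)$ is a diffeomorphism from $\partial\Omega\times(-\kappa,\kappa)$ onto the $\kappa$-neighbourhood of $\partial\Omega$, which we call the *collar*. There $dx=\gamma(q,s)\,ds\,dA$, where $\gamma>0$ is a quadratic polynomial in $s$ with $C^2$ coefficients.

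For continuous $\eta:\partial\Omega\to(-\kappa,\kappa)$, let $\Omega_\eta$ agree with $\Omega$ outside the collar and with $\{s<\eta(q)\}$ inside it. Put
$$\gamma_\eta(q)=\gamma(q,\eta(q)),\qquad \operatorname{tr}_\eta w(q)=\lim_{s\uparrow\eta(q)}w(q+s\nu(q)).$$
For time-dependent $\eta$ and $I=(0,T)$, put $Q_\eta=\{(t,x):t\in I,\ x\in\Omega_{\eta(t)}\}$. A bar denotes extension by zero from the fluid domain, a dot denotes $\partial_t$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\partial\Omega)$. We write $Du$ for the symmetric gradient.

The shell occupies a nonempty open set $M\subset\partial\Omega$, and functions on $M$ are extended by zero. Its elastic energy is $K(\eta)=K(\eta,\eta)$, where $K$ is a bounded, symmetric, coercive bilinear form on $H^2_0(M)$. The linear Koiter energy of [L] is such a form; see [C, proof of Theorem 4.4-2].

The stress $S$ is a continuous monotone map on symmetric $3\times3$ matrices. For some $6/5<p<\infty$, $\delta\ge0$ and $c_0,c_1>0$, it satisfies
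$$|S(D)|\le c_0(\delta+|D|)^{p-2}|D|,\qquad S(D):D\ge c_1(\delta+|D|)^{p-2}|D|^2 .$$
Set
$$r=\max\{p,(5p/6)'+3\}>4,\qquad Y=W^{1,\infty}(I;L^2(M))\cap L^\infty(I;H^2_0(M)).$$

A *test pair* $(\varphi,b)$ satisfies
$$b\in H^1(I;L^2(M))\cap L^r(I;H_0^2(M)),\qquad \varphi,\nabla\varphi\in L^r(Q_\eta),\qquad \dot\varphi\in L^2(Q_\eta),$$
together with $\operatorname{div}\varphi=0$, $\operatorname{tr}_\eta\varphi=b\nu$, $\varphi(T)=0$ and $b(T)=0$.

A *weak solution* on $I$ is a pair $(\eta,u)$ with the following properties:

- $\eta\in Y$, $\|\eta\|_\infty<\kappa$ and $\eta(0)=\eta_0$;
- $\bar u\in L^\infty(I;L^2)$, $u,Du\in L^p(Q_\eta)$, $\operatorname{div}u=0$ and $\operatorname{tr}_\eta u=\dot\eta\nu$;
- for every test pair,

$$\begin{aligned}&\int_{Q_\eta}\big[u\cdot\dot\varphi+(u\otimes u-S(Du)):\nabla\varphi+f\cdot\varphi\big]+\int_I\big[(\dot\eta,\dot b)-2K(\eta,b)+(g,b)\big]\\&\qquad=-\int_{\Omega_{\eta_0}}u_0\cdot\varphi(0)-(\eta_1,b(0)).\end{aligned}\tag{1}$$

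Section 3 shows that the traces and integrals make sense.

**Theorem 1.** *Let $f\in L^2_{\rm loc}([0,\infty)\times\mathbb R^3)$, $g\in L^2_{\rm loc}([0,\infty);L^2(M))$, $\eta_0\in H^2_0(M)$ with $\|\eta_0\|_\infty<\kappa$, $\eta_1\in L^2(M)$ and $u_0\in L^2(\Omega_{\eta_0})$. There are $T^*\in(0,\infty]$ and a pair $(\eta,u)$ that is a weak solution on $(0,T)$ for every $T<T^*$. Either $T^*=\infty$, or $\|\eta(t)\|_\infty\to\kappa$ as $t\uparrow T^*$. For a.e. $t<T^*$,*
$$E(t)+\int_0^t\!\!\int_{\Omega_\eta}S(Du):Du\le e^t\Big(E_0+\frac12\int_0^t\big(\|f\|^2_{L^2(\Omega_\eta)}+\|g\|_2^2\big)\Big),\tag{2}$$
*where $E=\frac12\|\bar u\|_2^2+\frac12\|\dot\eta\|_2^2+K(\eta)$ and $E_0$ is the energy of the initial data.*

This contains the main theorem of [L]. The trace there is the same limit along normal lines, and every test function there is a test pair. We need neither strict monotonicity nor the compatibility conditions on $(u_0,\eta_1)$. Section 6 compares (1) and (2) with the formulas printed in [L].

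### Previous work

For Newtonian fluids, existence was proved for plates in [CDEG, Gr] and for shells by Lengeler and Růžička [LR]. Later constructions and compactness methods for Newtonian fluids include [MC, MS, MR]. Two-dimensional shear-thickening flows are treated in [HLN].

On fixed domains, the range $p>6/5$ is due to Diening, Růžička and Wolf [DRW], with a simpler proof by Breit, Diening and Schwarzacher [BDS]. Both use parabolic Lipschitz truncation, and the more recent proof [LSS] uses a variant of it. To my knowledge, the only earlier proof for the coupled problem in the full range is [L], which builds on both [LR] and [BDS].

### What is new

The contribution is the proof. Each main step of [L] is replaced.

| Step | In [L] | Here |
|---|---|---|
| Identifying the stress | Solenoidal parabolic Lipschitz truncation | A unitary Fourier multiplier and Hölder's inequality |
| Approximation | Mollified and decoupled problem, moving Galerkin bases, energy identity on moving domains, uniqueness, Schauder's theorem | A coupled, penalized equation in a fixed space without constraints |
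| Compactness | Uniform Ehrling lemmas, with a separate argument for $p\le3/2$ | Rellich's theorem at fixed times, for all $p>6/5$ at once |
| Maximal time | Continuation | The approximations are global in time |

The outside tools are classical: the Marcinkiewicz, Calderón–Zygmund and maximal inequalities, the Sobolev and Rellich theorems, Korn's inequality on a cube, and Bogovskii's operator on one fixed smooth domain.

Several ideas are borrowed.

- Splitting at a height and averaging over heights comes from nonlinear commutator estimates [Ka, IS]. The scaling $a=\lambda^{2-p}$ is that of [DRW, BDS].
- Penalizing the coupling appears in [HLN] and, with domain extension for compressible fluids, in [MMNRT].
- The normal extension, its mean-value correction and the equicontinuity of tested momenta come from [LR].
- Lemma 4 uses the harmonic splitting of Kondratiev and Oleinik, as in [ADL]. Lemma 6 is in the spirit of [RS].

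No result of these papers is used.

## 2. A parabolic div–curl lemma

We use the periodic Marcinkiewicz theorem [G, Corollary 6.2.5 and Theorem 4.3.7] in the following form. Let $m$ be smooth on $\mathbb R^d\setminus\{0\}$, with $|z^\beta\partial^\beta m(z)|\le A$ for $|z|\ge1/4$ and $\beta\in\{0,1\}^d$. Then the multiplier with symbol $m$ on $\mathbb Z^d\setminus\{0\}$, and $0$ at the origin, has norm at most $C(d,\sigma)A$ on $L^\sigma(\mathbb T^d)$ for $1<\sigma<\infty$.

**Proposition 2.** *Let $Q\subset\mathbb R\times\mathbb R^3$ be an open cube of side at most $1$, and let $1<p,\sigma<\infty$. Suppose that on $Q$*
$$\nabla v_n\rightharpoonup0\text{ in }L^p,\qquad G_n\rightharpoonup0\text{ in }L^{p'},\qquad v_n,\ \operatorname{div}v_n,\ H_n\to0\text{ in }L^\sigma,$$
$$\operatorname{curl}\big(\partial_tv_n-\operatorname{div}(G_n+H_n)\big)=0 .$$
*If $e_n\ge0$ and $e_n-(G_n+G):\nabla v_n\to0$ in $L^1(Q)$ for some $G\in L^{p'}(Q)$, then $e_n\to0$ in measure.*

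*Proof.* We may assume $\sigma<\min\{p,p'\}$. Fix $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$, and regard $Q$ as a subset of $\mathbb T^4=(\mathbb R/2\pi\mathbb Z)^4$, with frequencies $(\tau,\xi)$.

**Step 1: a unitary operator.** For $a>0$ define
$$\mathcal B=\operatorname{curl}(-\Delta)^{-1},\quad P=\mathcal B\operatorname{curl},\quad R_a=(a\partial_t-\Delta)^{-1},\quad W_a=-\nabla R_aP\operatorname{div},$$
all set to zero on the modes $\xi=0$. Thus $P$ is the Leray projection. The symbol of $W_a$ is $m_a\Pi$, where
$$m_a=\frac{|\xi|^2}{|\xi|^2+ia\tau},\qquad \Pi F=\Big(1-\frac{\xi\otimes\xi}{|\xi|^2}\Big)F\,\frac{\xi\otimes\xi}{|\xi|^2}.$$
The map $\Pi$ is an orthogonal projection on matrices, and $|2m_a-1|=1$. Hence $U_a=2W_a-1$, whose symbol is $(2m_a-1)\Pi-(1-\Pi)$, is an isometry of the real matrix fields in $L^2(\mathbb T^4)$.

The symbols $\Pi$ and $m_1$ satisfy the Marcinkiewicz condition in $\mathbb R^3$ and $\mathbb R^4$, by ordinary and parabolic homogeneity respectively. For $m_1$ the bound holds at all nonzero frequencies, so it is unchanged by $\tau\mapsto a\tau$. Therefore $U_a$ is bounded on $L^\sigma$ and $L^{\sigma'}$ *uniformly in $a$*.

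**Step 2: localization.** Fix $a$, and write $o(1)$ for terms tending to zero in $L^\sigma(\mathbb T^4)$. We claim that
$$F^\pm:=\zeta(\nabla v_n\pm aG_n)\quad\text{satisfy}\quad F^+=U_aF^-+o(1).\tag{3}$$
Let $z_n=\mathcal B(\zeta\operatorname{curl}v_n)=P(\zeta v_n)-\mathcal B(\nabla\zeta\times v_n)$. Then
$$\nabla z_n=\nabla(\zeta v_n)-\nabla^2\Delta^{-1}\operatorname{div}(\zeta v_n)-\nabla\mathcal B(\nabla\zeta\times v_n)=\zeta\nabla v_n+o(1).$$
The equation and the product rule give
$$\partial_tz_n=P\operatorname{div}\big(\zeta(G_n+H_n)\big)+k_n,\qquad k_n=\mathcal B(k_n'+\operatorname{div}k_n'').$$
Here $k_n',k_n''$ are linear in $(v_n,G_n,H_n)$, with fixed coefficients in $C_c^\infty(Q)$. So $k_n\rightharpoonup0$ in $L^\sigma$.

By Step 1, $\partial_tR_a$ and $\nabla^2R_a$ are bounded on $L^\sigma$. Rellich's theorem gives $R_ak_n=o(1)$, and the inequality $\|\nabla y\|_\sigma^2\le C\|y\|_\sigma\|\nabla^2y\|_\sigma$ then gives $\nabla R_ak_n=o(1)$. Since $\Delta z_n=P\operatorname{div}\nabla z_n$,
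$$\nabla z_n=\nabla R_a(a\partial_t-\Delta)z_n=W_a\big(\nabla z_n-a\zeta(G_n+H_n)\big)+a\nabla R_ak_n .$$
Thus $\zeta\nabla v_n=W_aF^-+o(1)$. This is (3), because $F^+=2\zeta\nabla v_n-F^-$.

**Step 3: splitting at height $\lambda$.** The functions $w_n=\max\{|\nabla v_n|,|G_n|^{1/(p-1)}\}$ are bounded in $L^p(Q)$. For $\lambda>0$ put
$$I_n(\lambda)=\int_{\{w_n\le\lambda\}}\zeta^2G_n:\nabla v_n,\qquad a=\lambda^{2-p}.$$
Then $|F^\pm|\le\lambda h(w_n/\lambda)$, where $h(y)=y+y^{p-1}$. Split $F^\pm=F^\pm_\le+F^\pm_>$ according to whether $w_n\le\lambda$ or $w_n>\lambda$. By the isometry and (3),
$$4aI_n(\lambda)=\|F^+_\le\|_2^2-\|U_aF^-_\le\|_2^2=\int\big(U_aF^-_>-F^+_>+o(1)\big):\big(F^+_\le+U_aF^-_\le\big).$$
Let $\Phi=h^{\sigma'}$ on $[0,1]$ and $\Phi=h^\sigma$ on $(1,\infty)$. Hölder's and Young's inequalities give
$$\begin{aligned}|I_n(\lambda)|&\le C\lambda^p\,\|h(w_n/\lambda)\|_{L^\sigma(w_n>\lambda)}\,\|h(w_n/\lambda)\|_{L^{\sigma'}(w_n\le\lambda)}+\varepsilon_n(\lambda)\\&\le C\lambda^p\int_Q\Phi(w_n/\lambda)+\varepsilon_n(\lambda).\end{aligned}$$
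Here $C$ is independent of $n$ and $\lambda$, and $\varepsilon_n(\lambda)\to0$ for each $\lambda$. For $w\ge0$,
$$\int_0^\infty\lambda^p\,\Phi(w/\lambda)\frac{d\lambda}\lambda=w^p\int_0^\infty\frac{\Phi(y)}{y^{p+1}}\,dy .$$
The last integral is finite because $\sigma\max\{1,p-1\}<p<\sigma'\min\{1,p-1\}$. Fatou's lemma now gives $\int_1^\infty\liminf_n|I_n(\lambda)|\,d\lambda/\lambda<\infty$. Hence
$$\liminf_{\lambda\to\infty}\ \liminf_{n\to\infty}|I_n(\lambda)|=0.\tag{4}$$

**Step 4: conclusion.** Since $\int_Q\zeta^2G:\nabla v_n\to0$, we have, up to an error tending to zero as $n\to\infty$,
$$\int_Q\zeta^2\min\{1,e_n\}\le|I_n(\lambda)|+|\{w_n>\lambda\}|+C\|G\|_{L^{p'}(w_n>\lambda)}.$$
As $|\{w_n>\lambda\}|\le C\lambda^{-p}$, the last two terms tend to zero as $\lambda\to\infty$, uniformly in $n$. By (4), the left side has lower limit zero. This holds for every subsequence and every $\zeta$. ∎

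## 3. The deformed domains

Fix a ball $B$ containing the closures of $\Omega$ and the collar, and set $V=W_0^{1,r}(B)^3$. This space embeds compactly in $C(\bar B)^3$.

In this section $0<\alpha<\kappa$, and $\chi\in C_c^\infty(-\kappa,\kappa)$ equals $1$ on $[-\alpha,\alpha]$. We consider $\eta\in H^2(\partial\Omega)$ with $|\eta|<\alpha$. Such an $\eta$ is Hölder continuous with every exponent below $1$, and $\nabla\eta$ is integrable to every finite power.

A function $w\in W^{1,\ell}(\Omega_\eta)$, $\ell>1$, is absolutely continuous on a.e. normal line. Hence $\sup_{-\alpha<s<\eta}|w|\in L^\ell(\partial\Omega)$, and
$$\operatorname{tr}_\eta w=\int_{-\kappa}^{\kappa}\big(\chi'\,\bar w+\chi\,\overline{\partial_sw}\big)\,ds.\tag{5}$$
The right side is a bounded linear function of $(\bar w,\overline{\nabla w})\in L^\ell(B)$ that does not depend on $\eta$. Traces therefore pass to weak limits even when the domain varies.

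**Lemma 3.**

*(a) If $w\in W^{1,\ell}(\Omega_\eta)^3$, $\ell>1$, and $\operatorname{tr}_\eta w=\beta\nu$, then $\int_{\Omega_\eta}\operatorname{div}w=\int_{\partial\Omega}\gamma_\eta\beta\,dA$.*

*(b) If $\eta\in Y$, $\|\eta\|_\infty<\alpha$, $w\in H^1(Q_\eta)$ and $\operatorname{tr}_\eta w=0$, then $\nabla_{t,x}\bar w=\overline{\nabla_{t,x}w}$ on $I\times\mathbb R^3$.*

*Proof.* Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put $\vartheta_\varepsilon=\vartheta((\eta(q)-s)/\varepsilon)$ in the collar and $\vartheta_\varepsilon=1_\Omega$ outside it. Then
$$\int_{\Omega_\eta}\vartheta_\varepsilon\operatorname{div}w=\int_{\partial\Omega}\int\frac1\varepsilon\vartheta'\Big(\frac{\eta-s}\varepsilon\Big)\,w\cdot\big(\nu-\nabla(\eta\circ q)\big)\,\gamma\,ds\,dA .$$
The inner integral is dominated by $C(1+|\nabla\eta|)\sup_s|w|\in L^1(\partial\Omega)$. It tends to $\gamma_\eta\beta$ because $\nabla(\eta\circ q)\perp\nu$. This proves (a). For (b), let $\varepsilon\to0$ in $\nabla_{t,x}(\vartheta_\varepsilon w)$ and use
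$$\|w\nabla_{t,x}\vartheta_\varepsilon\|_{1}\le C\int_I\int_{\partial\Omega}(1+|\nabla\eta|+|\dot\eta|)\sup_{\eta-\varepsilon<s<\eta}|w|\to0.\qquad∎$$

Fix $1<\ell<p$, and fix a finite $k>\max\{2,p\}$ with
$$\frac1k>\frac1p-\frac13,\qquad j:=p+2-\frac{2p}k>2r'.$$
This is possible because $p>6/5$ and $2r'<\min\{5p/3,\,p+2\}$.

**Lemma 4.** *With a constant depending on $\eta$ only through $\alpha$ and a bound for $\|\eta\|_{H^2}$,*
$$\|w\|_{W^{1,\ell}(\Omega_\eta)}+\|w\|_{L^k(\Omega_\eta)}\le C\big(\|Dw\|_{L^p(\Omega_\eta)}+\|w\|_{L^2(\Omega_\eta)}\big).$$

*Proof.* Normalize the bracket to $1$. In $\Omega_\eta$ we have $\Delta w=\operatorname{div}Z$, where $Z=2Dw-(\operatorname{div}w)\mathrm{Id}$. By the Calderón–Zygmund inequality, the Newtonian potential $w_1=\Delta^{-1}\operatorname{div}\bar Z$ is bounded in $W^{1,p}(B)$. It remains to estimate the harmonic field $w_2=w-w_1$.

Second derivatives of $w_2$ are linear combinations of first derivatives of $Dw_2$. The interior estimate for harmonic functions therefore gives
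$$|\nabla^2w_2|\le CF/\operatorname{dist}(\cdot,\partial\Omega_\eta),$$
where $F$ is the maximal function of $\overline{Dw_2}$ and $\|F\|_p\le C$.

Use coordinates $x=q+(\eta(q)-y)\nu(q)$ with $0<y\le y_0=(\kappa-\alpha)/2$. For each $\mu>0$, the function $y=\eta(q)-s$ is Hölder continuous in $x$ with exponent $1/(1+\mu)$, and it vanishes on $\partial\Omega_\eta$. Hence $\operatorname{dist}(x,\partial\Omega_\eta)\ge cy^{1+\mu}$. In particular $\Omega_{\eta-y_0}$ has distance at least $c$ from $\partial\Omega_\eta$, so $w_2$ and $\nabla w_2$ are bounded there. Integrating along normal lines,
$$|\nabla w_2(q,y)|\le C+C\int_y^{y_0}\frac{F(q,z)}{z^{1+\mu}}\,dz\le C+Cy^{-\mu-1/p}\|F(q,\cdot)\|_{L^p(0,y_0)}.$$
Taking $\mu$ small bounds $\nabla w_2$, and then $w_2$, in $L^{\ell_1}(\Omega_\eta)$ for any given $\ell_1<p$.

Finally, $|\nabla_{q,y}w_2|\le C(1+|\nabla\eta|)|\nabla w_2|$. By Hölder's inequality, $w_2$ is bounded in $W^{1,\ell_1}(\partial\Omega\times(0,y_0))$ for every $\ell_1<p$. Sobolev's inequality on this fixed cylinder gives the $L^k$ bound. ∎

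Hölder's inequality gives $\int|w|^j\le\|w\|_k^p\|w\|_2^{j-p}$. So, for $\eta$ bounded in $Y$ with $|\eta|<\alpha$,
$$\|\bar u\|_{L^\infty(I;L^2)}+\|Du\|_{L^p(Q_\eta)}\le C\quad\Longrightarrow\quad\|\nabla u\|_{L^\ell(Q_\eta)}+\|u\|_{L^j(Q_\eta)}\le C'.\tag{6}$$

**A fixed extension operator.** Let $\beta\in L^2(\partial\Omega)$ have mean zero. The field $\chi(s)\beta(q)\nu(q)/\gamma$ has divergence $\chi'\beta/\gamma$. The integral of this divergence over $\Omega_{-\alpha}$ is $\int\beta\,dA=0$.

The set $\Omega_{-\alpha}$ is a connected $C^3$ domain. Its Bogovskii operator $\operatorname{Bog}$ is a linear right inverse of the divergence, bounded from mean-zero $L^\sigma$ to $W_0^{1,\sigma}$ for $1<\sigma<\infty$ [Ga, §III.3]. Define
$$\mathcal E\beta=\chi\beta\nu/\gamma-\operatorname{Bog}\big((\chi'\beta/\gamma)|_{\Omega_{-\alpha}}\big).$$
On mean-zero functions, $\mathcal E$ is bounded from $L^2(\partial\Omega)$ to $L^2(B)$ and from $W^{1,r}(\partial\Omega)$ to $V$. Moreover $\operatorname{div}\mathcal E\beta=0$ in $\Omega_\alpha$, and
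$$\operatorname{tr}_\eta\mathcal E(\gamma_\eta b)=b\nu\qquad\text{whenever }(\gamma_\eta,b)=0 .$$

**Pushing inwards.** For small $h>0$, the map $\Xi_h(x)=x+h\chi(s)\nu(q)$ is a $C^3$ diffeomorphism of $\mathbb R^3$. It tends to the identity in $C^3$ as $h\to0$. The Piola transform
$$w^h=\det(\nabla\Xi_h)\,(\nabla\Xi_h)^{-1}\,w\circ\Xi_h$$
preserves solenoidality and does not depend on time. It converges strongly to the identity on $L^2(B)$ and on $V$. If $w$ vanishes outside $\Omega_\eta$ and $h<\alpha-\|\eta\|_\infty$, then $w^h$ vanishes outside $\Omega_{\eta-h}$.

**Lemma 5.** *Let $w\in L^2\cap W^{1,\ell}(\Omega_\eta)$ be solenoidal, with $\operatorname{tr}_\eta w=\beta\nu$ and $\beta\in L^2(M)$. Then $(w,\beta)$ lies in the $L^2(\Omega_\eta)\times L^2(M)$ closure of the pairs*
$$\big(\varphi^0+\mathcal E(\gamma_\eta b),\,b\big),\qquad\varphi^0\in C_c^\infty(\Omega_\eta)^3,\quad\operatorname{div}\varphi^0=0,\quad b\in H_0^2(M),\quad(\gamma_\eta,b)=0 .$$

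*Proof.* Fix, here and below, $0\le\psi\in H_0^2(M)$ with $\psi\ne0$. Lemma 3(a) gives $(\gamma_\eta,\beta)=0$. Choose $b_i\in H^2_0(M)$ tending to $\beta$ in $L^2$. After subtracting small multiples of $\psi$, we may assume $(\gamma_\eta,b_i)=0$. For $\pi\in C_c^\infty(\mathbb R^3)$, Lemma 3(a) gives
$$\int_{\Omega_\eta}\big(w-\mathcal E(\gamma_\eta b_i)\big)\cdot\nabla\pi=\big(\gamma_\eta(\beta-b_i),\operatorname{tr}_\eta\pi\big)\to0 .$$
So $1_{\Omega_\eta}(w-\mathcal E(\gamma_\eta\beta))$ is solenoidal on $\mathbb R^3$. Pushing it inwards and mollifying approximates it in $L^2$ by fields $\varphi^0$. ∎

## 4. The approximate problem

Both limit passages below use the following observation.

**Lemma 6.** *Let $Z$ be a separable Banach space. Let $z_n:I\to Z$ and $d_n:I\to[0,\infty]$ be measurable, with $\int_Id_n\le C$. Suppose that, for a.e. $t$, $z_n(t)$ converges along every subsequence on which $d_n(t)$ is bounded. Then $z_n$ converges in measure.*

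*Proof.* For each $R>0$, the function $1_{\{d_n\le R,\ d_i\le R\}}\min\{1,\|z_n-z_i\|\}$ tends to zero a.e. as $n,i\to\infty$. Hence $\limsup_{n,i}\int_I\min\{1,\|z_n-z_i\|\}\le2C/R$. So $(z_n)$ is Cauchy in measure. ∎

Fix $n$. Let $X_n\subset H^2_0(M)$ be the span of the first $n$ eigenfunctions of $K$ relative to $L^2(M)$. The $L^2$ projections $P_n$ onto $X_n$ converge strongly to the identity on both $L^2(M)$ and $H^2_0(M)$.

Choose a smooth $\theta:\mathbb R\to\mathbb R$ with $\sup|\theta|<\kappa$ and $\theta(s)=s$ for $|s|\le(1-1/n)\kappa$. For $\eta\in X_n$ put
$$\hat\eta=\theta(\eta),\qquad\rho_\eta=1_{\Omega_{\hat\eta}}+\frac1n,\qquad m_\eta(u,\varphi)=\int_B\rho_\eta\,u\cdot\varphi .$$
The unit ball of $V$ is bounded and equicontinuous. Writing the integral in collar coordinates therefore shows that $\eta\mapsto m_\eta$ is $C^1$ from $X_n$ to the bounded bilinear forms on $V$, with
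$$m'_\eta[b](u,\varphi)=\int_{\partial\Omega}\gamma_{\hat\eta}\,\theta'(\eta)\,b\,\operatorname{tr}_{\hat\eta}(u\cdot\varphi)\,dA .$$

We seek $u(t)\in V$ and $\eta(t)\in X_n$. Write $J=\operatorname{tr}_{\hat\eta}u-\dot\eta\nu$ for the defect in the no-slip condition. For $\varphi\in V$ define
$$\langle A_\eta u,\varphi\rangle=\int_{\Omega_{\hat\eta}}\big(S(Du):D\varphi+n\operatorname{div}u\operatorname{div}\varphi\big)+\frac1n\int_B|\nabla u|^{r-2}\nabla u:\nabla\varphi,$$
$$\langle L,\varphi\rangle=\int_{\Omega_{\hat\eta}}\Big(f\cdot\varphi+u\otimes u:\nabla\varphi-\frac12\varphi\cdot\nabla|u|^2\Big)-n(J,\operatorname{tr}_{\hat\eta}\varphi).$$
The approximate system is
$$\partial_t(\rho_\eta u)+A_\eta u=L\quad\text{in }V',\tag{7}$$
$$(\ddot\eta,b)+2K(\eta,b)=(g,b)+\tfrac12m'_\eta[b](u,u)+n(J,b\nu)\quad\text{for all }b\in X_n,\tag{8}$$
with $u(0)=\bar u_0$, $\eta(0)=P_n\eta_0$ and $\dot\eta(0)=P_n\eta_1$.

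The two terms with the factor $\frac12$ represent a Bernoulli pressure $|u|^2/2$. They make the energy balance exact, although neither $\operatorname{div}u$ nor $J$ vanishes. They also cancel each other exactly on coupled solenoidal test functions. We will therefore never have to estimate them uniformly in $n$.

Put $E_n=\frac12m_\eta(u,u)+\frac12\|\dot\eta\|_2^2+K(\eta)$ and $d_n=\langle A_\eta u,u\rangle+n\|J\|_2^2$.

**Proposition 7.** *The system has a solution on $[0,\infty)$ such that, for every $T$,*
$$u\in L^\infty(I;L^2(B))\cap L^r(I;V),\qquad\rho_\eta u\in W^{1,r'}(I;V'),\qquad\eta\in H^2(I;X_n).$$
*For a.e. $t$,*
$$E_n(t)+\int_0^td_n\le e^t\Big(E_n(0)+\frac12\int_0^t\big(\|f\|^2_{L^2(\Omega_{\hat\eta})}+\|g\|_2^2\big)\Big).\tag{9}$$

*Proof.* **Galerkin solutions.** Take increasing finite-dimensional spaces $V_N$ with dense union in $V$. Seek $u^N(t)\in V_N$ and $\eta^N(t)\in X_n$ satisfying (8), and (7) tested on $V_N$. Let $u^N(0)$ be the $L^2$ projection of $\bar u_0$. The mass matrix is positive definite, so this is a Carathéodory system of ordinary differential equations.

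Test with $(u^N,\dot\eta^N)$, and omit the index $N$. We have $u\otimes u:\nabla u=\frac12u\cdot\nabla|u|^2$ and
$$\langle\partial_t(\rho_\eta u),u\rangle=\frac12\frac d{dt}m_\eta(u,u)+\frac12m'_\eta[\dot\eta](u,u).\tag{10}$$
The last term cancels its counterpart in (8). Thus
$$\dot E_n+d_n=\int_{\Omega_{\hat\eta}}f\cdot u+(g,\dot\eta).$$
Gronwall's lemma gives (9) and global existence.

**Compactness.** Use a superscript $N$ for all quantities formed from $(u^N,\eta^N)$. By (9), $u^N$ is bounded in $L^\infty(I;L^2)\cap L^r(I;V)$. Since $r>4$, $L^N$ is bounded in $L^2(I;V')$ and $\ddot\eta^N$ in $L^2(I;X_n)$. Along a subsequence, for every $T$,
$$\eta^N\to\eta\text{ in }C^1(\bar I;X_n),\quad u^N\rightharpoonup u\text{ in }L^r(I;V),\quad A^Nu^N\rightharpoonup\Lambda\text{ in }L^{r'}(I;V').$$

For $\varphi\in\bigcup V_N$, the functions $t\mapsto\int_B\rho^Nu^N\cdot\varphi$ are bounded, equicontinuous and weakly convergent. Hence they converge at every $t$. Since $\rho^N(t)\to\rho_{\eta(t)}$ a.e. and $\rho^N\ge1/n$, the sequence $u^N(t)$ converges weakly in $L^2(B)$ for every $t$.

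Apply Lemma 6 in $C(\bar B)^3$, with $\|u^N\|_V$ as the controlling function. Together with the $L^r$ bound, it gives
$$u^N\to u\quad\text{in }L^4(I;C(\bar B)^3).$$
It follows that $L^N\rightharpoonup L$. Also $\langle L^N,u^N\rangle\to\langle L,u\rangle$ in $L^1(I)$, because the cubic terms cancel. So (8) holds, and (7) holds with $\Lambda$ in place of $A_\eta u$, with the stated initial values.

**Identification of $\Lambda$.** Formula (10) holds for the limit in the sense of distributions. To see this, let the subscript $+$ denote evaluation at $t+h$. Then
$$\langle\rho_+u_+-\rho u,\ u_++u\rangle=m_+(u_+,u_+)-m(u,u)+(m_+-m)(u_+,u).$$
Divide by $2h$ and let $h\to0$, using $\rho u\in W^{1,r'}(I;V')$ and $u\in L^r(I;V)$.

The right side of (10) converges in distributions as $N\to\infty$. Hence, for $0\le\omega\in C_c^\infty(I)$,
$$\int_I\omega\langle A^Nu^N,u^N\rangle\to\int_I\omega\langle\Lambda,u\rangle .$$
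By dominated convergence, $A^Nu\to A_\eta u$ in $L^{r'}(I;V')$. Monotonicity now yields
$$\frac cn\int_I\omega\,\|\nabla(u^N-u)\|_r^r\le\int_I\omega\,\langle A^Nu^N-A^Nu,\ u^N-u\rangle\to0 .$$
Thus $\Lambda=A_\eta u$, and (9) passes to the limit by Fatou's lemma. ∎

## 5. Proof of Theorem 1

Let $(u_n,\eta_n)$ be the solutions from Proposition 7, with densities $\rho_n$ and defects $J_n$. Write $\bar u_n=1_{\Omega_{\hat\eta_n}}u_n$, and use the bar in the same way for derivatives. We take the weakly $L^2$-continuous representative of $\rho_nu_n$. Note that $E_n(0)\to E_0$.

### Step 1: weak limits and the time $T^*$

By (9) and the Arzelà–Ascoli theorem, a subsequence satisfies, for every $T<\infty$,
$$\eta_n\overset*\rightharpoonup\eta\text{ in }Y,\qquad\eta_n\to\eta\text{ in }C(\bar I;W^{1,r}(\partial\Omega)),\qquad\bar u_n\overset*\rightharpoonup u\text{ in }L^\infty(I;L^2(B)).$$
In particular $\eta$ is continuous on $[0,\infty)\times\partial\Omega$, and $\eta(0)=\eta_0$. Let $T^*\in(0,\infty]$ be the first time at which $\|\eta(t)\|_\infty=\kappa$. The alternative in the theorem holds by continuity.

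Fix $T<T^*$, and fix $\alpha<\kappa$ with $|\eta|<\alpha$ on $\bar I\times\partial\Omega$. For large $n$ we have $|\eta_n|<\alpha$, $\hat\eta_n=\eta_n$ and $\theta'(\eta_n)=1$ there. The limit $u$ vanishes outside $Q_\eta$.

Since $|D|^p\le C(S(D):D+\delta^p)$, estimates (9) and (6) bound $\bar u_n$ in $L^j(I\times B)$. Along a further subsequence, on $I\times B$,
$$\overline{\nabla u_n}\rightharpoonup\overline{\nabla u}\text{ in }L^\ell,\qquad\overline{Du_n}\rightharpoonup\overline{Du}\text{ in }L^p,\qquad S(\overline{Du_n})\rightharpoonup\Sigma\text{ in }L^{p'}.$$
These limits vanish outside $Q_\eta$, and the first two are identified on compact subsets of $Q_\eta$. Estimate (9) also gives
$$\overline{\operatorname{div}u_n}\to0,\ \ J_n\to0\ \text{ in }L^2,\qquad\tfrac1nu_n\to0\ \text{ in }L^\infty(I;L^2),\qquad\tfrac1n|\nabla u_n|^{r-1}\to0\ \text{ in }L^{r'}.\tag{11}$$
Hence $\operatorname{div}u=0$ in $Q_\eta$ and, by (5), $\operatorname{tr}_\eta u=\dot\eta\nu$.

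### Step 2: coupled test functions

Put $\mathcal T=H^1(I;L^2(B)^3)\cap L^r(I;V)$. Take any $b\in H^1(I;L^2(M))\cap L^r(I;H_0^2(M))$. Take any solenoidal $\varphi^\circ\in\mathcal T$ that vanishes outside $Q_{\eta-h}$ for some $h>0$. For large $n$ define
$$c_n(t)=\frac{(\gamma_{\eta_n},P_nb)}{(\gamma_{\eta_n},P_n\psi)},\qquad b_n=P_n(b-c_n\psi),\qquad\varphi_n=\varphi^\circ+\mathcal E(\gamma_{\eta_n}b_n).$$
Define $c_\infty,b_\infty,\varphi_\infty$ in the same way, with $\eta$ in place of $\eta_n$ and without $P_n$.

The denominators are bounded away from zero. The functions $\gamma_{\eta_n}$ converge in $C(\bar I;W^{1,r})$ and are bounded in $W^{1,\infty}(I;L^2)$. Also $W^{1,r}(\partial\Omega)$ is an algebra containing $H^2(\partial\Omega)$. The product rule therefore gives:

- $c_n\to c_\infty$ uniformly, and weakly in $H^1(I)$;
- $b_n\to b_\infty$ in $C(\bar I;L^2)\cap L^r(I;H^2_0)$, and weakly in $H^1(I;L^2)$;
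- $\varphi_n\to\varphi_\infty$ in $C(\bar I;L^2)\cap L^r(I;V)$, and weakly in $H^1(I;L^2)$.

For large $n$, $\varphi_n$ is solenoidal in $\Omega_{\eta_n}$ and has trace $b_n\nu$. Test (7) with $\varphi_n$, test (8) with $b_n$, and add. The penalty terms disappear. So do the Bernoulli terms, because Lemma 3(a) applied to $|u_n|^2\varphi_n$ gives
$$\int_{\Omega_{\eta_n}}\varphi_n\cdot\nabla|u_n|^2=m'_{\eta_n}[b_n](u_n,u_n).$$

Set
$$\mu_n=\int_B\rho_nu_n\cdot\varphi_n+(\dot\eta_n,b_n),\qquad\Theta_n=\bar u_n\otimes\bar u_n-S(\overline{Du_n})-\tfrac1n|\nabla u_n|^{r-2}\nabla u_n .$$
Then $\mu_n$ is absolutely continuous on $\bar I$, and
$$\dot\mu_n=\int_B\big(\rho_nu_n\cdot\dot\varphi_n+\Theta_n:\nabla\varphi_n\big)+\int_{\Omega_{\eta_n}}f\cdot\varphi_n+(\dot\eta_n,\dot b_n)-2K(\eta_n,b_n)+(g,b_n).\tag{12}$$
The product rule in time is justified by mollifying $\varphi_n$ in $t$.

The fields $\Theta_n$ are bounded in $L^{r'}$, and $\nabla\varphi_n$ converges in $L^r$. All other terms in (12) are bounded in $L^2(I)$. So the $\dot\mu_n$ are uniformly integrable, and the $\mu_n$ are equicontinuous. They are also bounded and converge weakly in $L^2(I)$. Consequently
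$$\lim_{n\to\infty}\mu_n(t)\quad\text{exists for every }t\in\bar I.\tag{13}$$

### Step 3: strong convergence

We apply Lemma 6 to $z_n=(\bar u_n,(\dot\eta_n,\psi))\in L^2(B)^3\times\mathbb R$ and the dissipations $d_n$. Fix $t\in I$ at which (9) holds for all $n$, and consider a subsequence on which $d_n(t)$ is bounded.

By Lemma 4, $u_n(t)$ is bounded in $W^{1,\ell}\cap L^k(\Omega_{\eta_n(t)})$. Use Rellich's theorem on balls compactly contained in $\Omega_{\eta(t)}$, and use $k>2$ near the boundary. Every further subsequence then has a subsequence with
$$\bar u_n(t)\to\bar w\ \text{ in }L^2(B),\qquad\dot\eta_n(t)\rightharpoonup\beta\ \text{ in }L^2(M).$$
As in Step 1, $w\in W^{1,\ell}(\Omega_{\eta(t)})$, $\operatorname{div}w=0$ and $\operatorname{tr}_{\eta(t)}w=\beta\nu$.

We show that $(w,\beta)$ is unique. Let $\varphi^0$ and $b$ be as in Lemma 5 for $\eta(t)$. Use Step 2 with this time-independent $b$, and with $\varphi^\circ$ equal to $\varphi^0$ times a narrow time cutoff that equals $1$ at $t$. Then $c_\infty(t)=0$, so
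$$\int_{\Omega_{\eta(t)}}w\cdot\big(\varphi^0+\mathcal E(\gamma_{\eta(t)}b)\big)+(\beta,b)=\lim_n\mu_n(t).$$
By (13), the right side does not depend on the subsequence. The difference of two limit pairs is thus orthogonal to all the pairs in Lemma 5. It also lies in their closure, so it is zero.

Lemma 6 therefore applies. Together with the bounds in Step 1 and $j>2r'$, it gives
$$\bar u_n\to u\ \text{ in }L^{2r'}(I\times B),\qquad(\dot\eta_n,\psi)\to(\dot\eta,\psi)\ \text{ in }L^2(I).\tag{14}$$

### Step 4: the limit equation

In Step 2, take $b(T)=0$ and $\varphi^\circ(T)=0$, and integrate (12) over $I$. We have $\mu_n(T)=0$ and
$$\mu_n(0)\to\int_{\Omega_{\eta_0}}u_0\cdot\varphi_\infty(0)+(\eta_1,b_\infty(0)).$$
By (11) and (14), $\rho_nu_n\to u$ in $L^2$ and $\Theta_n\rightharpoonup u\otimes u-\Sigma$ in $L^{r'}$. Since $\dot\eta_n\in X_n$,
$$(\dot\eta_n,\dot b_n)=(\dot\eta_n,\dot b)-\dot c_n\,(\dot\eta_n,\psi).$$
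Every term in (12) is now a product of a weakly and a strongly convergent factor. We obtain (1) for $(\varphi_\infty,b_\infty)$, with $\Sigma$ in place of $S(Du)$.

Now let $(\varphi,b)$ be any test pair. Lemma 3(a) gives $(\gamma_\eta,b)=0$, so $b_\infty=b$. By Lemma 3(b), the field
$$\phi=1_{Q_\eta}\big(\varphi-\mathcal E(\gamma_\eta b)\big)$$
belongs to $\mathcal T$ and is solenoidal. It vanishes at time $T$. Its inward push $\phi^h$ is an allowed choice of $\varphi^\circ$, and $\phi^h\to\phi$ in $\mathcal T\subset C(\bar I;L^2)$. Letting $h\to0$ proves (1), with $\Sigma$ in place of $S(Du)$, for every test pair.

### Step 5: the stress

Let $Q\Subset Q_\eta$ be a cube of side at most $1$. Korn's inequality on a spatial cube gives $\nabla u_n\rightharpoonup\nabla u$ in $L^p(Q)$.

In (12) and in the limit equation, take $b=0$ and let $\varphi^\circ$ be the curl of a field in $C_c^\infty(Q)^3$. Subtracting gives the equation of Proposition 2 for
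$$v_n=(1+\tfrac1n)u_n-u,\qquad G_n=S(Du_n)-\Sigma,\qquad H_n=u\otimes u-u_n\otimes u_n+\tfrac1n|\nabla u_n|^{r-2}\nabla u_n .$$
Its convergence hypotheses hold with $\sigma=r'$, by (11) and (14). Take
$$G=\Sigma-S(Du),\qquad e_n=\big(S(Du_n)-S(Du)\big):(Du_n-Du)\ge0 .$$
Then $e_n-(G_n+G):\nabla v_n$ is $O(1/n)$ in $L^1(Q)$. So $e_n\to0$ in measure.

By Egorov's theorem, a subsequence of $e_n$ tends to zero uniformly on sets $Q'\subset Q$ of almost full measure. On such a set, $\int_{Q'}S(Du_n):Du_n\to\int_{Q'}\Sigma:Du$. Monotonicity gives
$$\int_{Q'}\big(\Sigma-S(Z)\big):(Du-Z)\ge0\qquad\text{for all symmetric }Z\in L^p(Q').$$
Following Minty, take $Z=Du\pm\varepsilon Z'$ and let $\varepsilon\to0$. This gives $\Sigma=S(Du)$ on $Q'$, and hence a.e. in $Q_\eta$. Thus (1) holds.

### Step 6: the energy estimate

By monotonicity,
$$S(\overline{Du_n}):\overline{Du_n}\ge S(\overline{Du_n}):\overline{Du}+S(\overline{Du}):(\overline{Du_n}-\overline{Du}).$$
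Hence $\liminf_n\int_0^td_n\ge\int_0^t\int_{\Omega_\eta}S(Du):Du$. Integrate (9) against a nonnegative function in $C_c(I)$. Fatou's lemma and weak lower semicontinuity of the energy give (2). Since $T<T^*$ was arbitrary, Theorem 1 is proved. ∎

## 6. Comparison with the printed statement

We refer to the arXiv version of [L].

**The convective term.** The definition of a weak solution there has a sign misprint in this term. Equation (1) has the sign dictated by the differential equation, which is also the sign used in the approximate problems of [L].

**The energy estimate.** The estimate printed in [L] is
$$\|\eta\|_Y^2+\|\bar u\|^2_{L^\infty L^2}+\|Du\|_{L^p(Q_\eta)}^p\le ce^T\Big(\|u_0\|_2^2+\|\eta_1\|_2^2+\|\eta_0\|_{H^2}^2+\int_0^T\big(\|f\|^2_{L^2(\Omega_\eta)}+\|g\|_2^2\big)\Big).$$
If $p\ge2$ or $\delta=0$, then $c_1|D|^p\le S(D):D$, and this follows from (2). If $p<2$ and $\delta>0$, then (2) gives it with an additional term $c\delta^pT$ on the right.

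In the latter case a correction is unavoidable if $c$ is to be independent of the data. Take $u_0=\varepsilon w$ with $0\ne w\in C_c^\infty(\Omega)^3$ solenoidal, and let all other data vanish. For small $\varepsilon$, the printed estimate would give $T^*>1$ and make $((1-t)\Delta w,0)$ a test pair on $(0,1)$. Use $\Delta w=2\operatorname{div}Dw$ and $|S(D)|\le c_0\delta^{p-2}|D|$ in (1). This yields
$$\varepsilon\|\nabla w\|_2^2\le C\big(\|Du\|_{L^p}+\|u\|_{L^2}^2\big)\le C(\varepsilon^{2/p}+\varepsilon^2),$$
which is false for small $\varepsilon$.

## References

[ADL] G. Acosta, R. Durán, A. Lombardi, Weighted Poincaré and Korn inequalities for Hölder α domains, *Math. Methods Appl. Sci.* 29 (2006), 387–400.

[BDS] D. Breit, L. Diening, S. Schwarzacher, Solenoidal Lipschitz truncation for parabolic PDEs, *Math. Models Methods Appl. Sci.* 23 (2013); arXiv:1209.6522.

[C] P. G. Ciarlet, *An Introduction to Differential Geometry with Applications to Elasticity*, Springer, 2005.

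[CDEG] A. Chambolle, B. Desjardins, M. J. Esteban, C. Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, *J. Math. Fluid Mech.* 7 (2005), 368–404.

[DRW] L. Diening, M. Růžička, J. Wolf, Existence of weak solutions for unsteady motions of generalized Newtonian fluids, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 9 (2010), 1–46.

[G] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

[Ga] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.

[Gr] C. Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, *SIAM J. Math. Anal.* 40 (2008), 716–737.

[HLN] A. Hundertmark-Zaušková, M. Lukáčová-Medviďová, Š. Nečasová, On the existence of weak solution to the coupled fluid-structure interaction problem for non-Newtonian shear-dependent fluid, *J. Math. Soc. Japan* 68 (2016).

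[IS] T. Iwaniec, C. Sbordone, Weak minima of variational integrals, *J. Reine Angew. Math.* 454 (1994), 143–161.

[Ka] N. J. Kalton, Nonlinear commutators in interpolation theory, *Mem. Amer. Math. Soc.* 73 (1988), no. 385.

[L] D. Lengeler, Weak solutions for an incompressible, generalized Newtonian fluid interacting with a linearly elastic Koiter type shell, *SIAM J. Math. Anal.* 46 (2014), 2614–2649; arXiv:1212.3435.

[LR] D. Lengeler, M. Růžička, Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell, *Arch. Ration. Mech. Anal.* 211 (2014), 205–255; arXiv:1207.3696.

[LSS] C. Lienstromberg, S. Schiffer, R. Schubert, A variational approach to the Navier–Stokes equations with shear-dependent viscosity, arXiv:2312.03546.

[MC] B. Muha, S. Čanić, A generalization of the Aubin–Lions–Simon compactness lemma for problems on moving domains, arXiv:1810.11828.

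[MMNRT] V. Mácha, B. Muha, Š. Nečasová, A. Roy, S. Trifunović, Existence of a weak solution to a nonlinear fluid-structure interaction problem with heat exchange, arXiv:2109.11096.

[MR] C. Mîndrilă, A. Roy, Existence of weak solutions for incompressible fluid–Koiter shell interactions with Navier slip boundary condition, arXiv:2602.20016.

[MS] B. Muha, S. Schwarzacher, Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 39 (2022), 1369–1412.

[RS] R. Rossi, G. Savaré, Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 2 (2003), 395–431.
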